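# Griffiths' second inequality for a real number of spin components

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free correlations of the $O(N)$ model are rational functions of $N$, so the model makes sense for every real $N>0$. We prove that the coefficientwise form of Griffiths' second inequality holds only for $N=1$ and $N=2$. This disproves the $O(N)$ case of a conjecture of Abdesselam for each integer $N\ge3$, as well as its proposed extension to real $N$. The inequality itself fails whenever $N$ is not an integer. For $0<N<2$, $N\neq1$, it fails even for pair interactions. It follows that, in this range of degrees of freedom, an infinitely divisible multivariate gamma density need not be totally positive of order two. The proof rests on a second order low temperature expansion, written in terms of electrical resistances.

AMS subject classification (2020): 82B20, 60E15, 62H05, 41A60.

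## 1. Introduction

Place independent uniform unit vectors $\sigma_i\in\mathbb R^N$ at the points of a finite set $V$, and write $e_{ij}=\sigma_i\cdot\sigma_j$ for $i\ne j$. A monomial $\phi$ in the $e_{ij}$ is a multigraph on $V$, say with vertex degrees $d_i$. Its mean is zero unless all the $d_i$ are even. In that case Wick's theorem gives

$$\langle\phi\rangle=\frac{\sum_\tau N^{\ell(\tau)}}{\prod_i N(N+2)\cdots(N+d_i-2)}.\tag{1}$$

Here $\tau$ runs over the ways of pairing the half-edges at every vertex, and $\ell(\tau)$ is the number of closed trails so formed. For real $N>0$ we treat the $e_{ij}=e_{ji}$ as indeterminates, and take (1) as the definition of the linear functional $\langle\,\cdot\,\rangle$.

A *ferromagnetic Hamiltonian* is a polynomial $H=\sum J_k\phi_k$, with monomials $\phi_k$ and coefficients $J_k\ge0$. Griffiths' second inequality is the assertion that

$$\langle fg\,e^H\rangle\langle e^H\rangle-\langle f e^H\rangle\langle g\,e^H\rangle\ \ge\ 0\tag{G}$$

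for all $V$, all such $H$, and all monomials $f,g$. Its *coefficientwise* form asserts that the left side has nonnegative coefficients as a power series in the $J_k$. If primes denote copies on a second, disjoint vertex set, this reads

$$\Big\langle (f-f')(g-g')\prod_k(\phi_k+\phi_k')\Big\rangle\ \ge\ 0\tag{CG}$$

for every finite list of monomials $\phi_k$, repetitions allowed.

For $N=1$, (G) is due to Griffiths [8] and to Kelly and Sherman [11]. Ginibre [6] proved (CG) for $N=1,2$, and he allowed any number of minus signs in the product. Sylvester [18] showed that this many-sign inequality fails in higher dimensions, but found no counterexample to (CG). Herbst [9] proved (G) for $H=0$ and integer $N$. Abdesselam [1, Conjecture 1.1] conjectured (CG) for all integers $N\ge3$, and suggested, more tentatively, that it holds for all real $N\ge1$.

A positive continuous density $F$ on $(0,\infty)^V$ is called MTP$_2$ (multivariate totally positive of order two) if $F(x\vee y)F(x\wedge y)\ge F(x)F(y)$, where $\vee,\wedge$ are the coordinatewise maximum and minimum.

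**Theorem 1.1.** *Let $N>0$ be real.*

1. *The inequalities* (CG) *hold if and only if $N=1$ or $N=2$.*
2. *If $N$ is not an integer, then* (G) *is false.*
3. *If $0<N<2$ and $N\ne1$, then* (G) *is false for a pair Hamiltonian $H=\sum K_{ij}e_{ij}$ on a planar graph, with $f,g$ two of its edges. Moreover, there is an infinitely divisible multivariate gamma distribution with $N$ degrees of freedom whose density is not* MTP$_2$.

The first two parts use an auxiliary pair of spins to simulate a sign. Most of the work goes into the range $1<N<2$ of part 3. There the leading term at low temperature has the sign predicted by (G). We remove that term with a balanced Wheatstone bridge, and compute the next one. Section 3 gives the graphs, and shows that the gamma density attached to a large box in $\mathbb Z^2$ is also a counterexample.

**Remark 1.2.** For $N=1,2$, the gamma densities defined below are MTP$_2$. The first case is due to Karlin and Rinott [10], and the second follows from Ginibre's theorem (compare [17]). Royen [15] has verified MTP$_2$ for special families with other degrees of freedom. Infinitely divisible gamma vectors always have the weaker property of association; see Eisenbaum [5]. Thus part 3 shows that MTP$_2$ fails at every point strictly between the two classical cases.

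We do not decide (G) for integers $N\ge3$, or MTP$_2$ for $N>2$. The conjecture in [1] has a second half, on the $\mathbb{CP}^{N-1}$ model, which is not treated here.

### 1.1. Preliminaries

Throughout, $\alpha=N/2$ and $(a)_k=a(a+1)\cdots(a+k-1)$. By (1), $\langle\phi\rangle$ is a rational function of $N$ with no poles on $N>0$. Rational identities between such means can therefore be checked on large integers. For instance,

$$\langle e_{12}^{2j}\rangle=(\tfrac12)_j/(\alpha)_j.\tag{2}$$

The functional is multiplicative over disjoint vertex sets. There are $\prod(d_i-1)!!$ choices of $\tau$, so

$$0\le\langle\phi\rangle\le C^{\deg\phi},\qquad C=\max(N,1/N).\tag{3}$$

Hence $\langle\,\cdot\,\rangle$ extends term by term to entire functions of the $e_{ij}$.

Let $K$ be a symmetric nonnegative matrix with zero diagonal, and put

$$Z(K)=\Big\langle\exp\sum_{i<j}K_{ij}e_{ij}\Big\rangle\ \ge 1.$$

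For a real matrix $Q$ with off-diagonal entries $-K_{ij}$, define

$$F_Q(x)=Z\big((2K_{ij}\sqrt{x_ix_j})_{ij}\big)\,\prod_i\frac{x_i^{\alpha-1}e^{-Q_{ii}x_i}}{\Gamma(\alpha)}.\tag{4}$$

If $\phi=\prod e_{ij}^{m_{ij}}$, let $c_\phi=\big(\sum_\tau N^{\ell(\tau)}\big)\prod K_{ij}^{m_{ij}}/m_{ij}!$. Then, with $\Lambda=\operatorname{diag}(\lambda_i)$,

$$F_Q(x)=\sum_\phi c_\phi\prod_i\frac{x_i^{\alpha+d_i/2-1}e^{-Q_{ii}x_i}}{\Gamma(\alpha+d_i/2)},\qquad 
\det(Q+\Lambda)^{-\alpha}=\sum_\phi c_\phi\prod_i(Q_{ii}+\lambda_i)^{-\alpha-d_i/2}.\tag{5}$$

The first formula is a restatement of (1). For integer $N$, the second is the Wick expansion of a Gaussian integral over $(\mathbb R^N)^V$. It follows for all $N$ because its coefficients are polynomials in $N$. That series converges absolutely when the matrix with entries $K_{ij}\,|Q_{ii}+\lambda_i|^{-1/2}|Q_{jj}+\lambda_j|^{-1/2}$ has norm less than one.

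If $Q$ is positive definite, this condition holds for all $\lambda_i\ge0$. Termwise integration then shows that $(\det Q)^\alpha F_Q$ is a probability density with Laplace transform $\det(I+Q^{-1}\Lambda)^{-\alpha}$. This is the multivariate gamma density of [12] with $N$ degrees of freedom. It is infinitely divisible, since $\alpha>0$ is arbitrary (see [2]).

When $K$ defines a connected graph, we regard its entries as conductances. We write $L$ for the Laplacian, $T(K)$ for the weighted number of spanning trees, and $R_{ij}$ for the effective resistance between $i$ and $j$.

## 2. The proof of Theorem 1.1

Adjoin two new vertices to $V$, and let $s$ be the variable of the edge between them. A strong coupling in $s^2$ turns $s$ into a random sign.

**Lemma 2.1.** *If $\Phi(s)$ is an entire function of $s$ and of the $e_{ij}$ with $i,j\in V$, then*

$$\lim_{M\to\infty}\frac{\langle\Phi(s)\,e^{Ms^2}\rangle}{\langle e^{Ms^2}\rangle}=\tfrac12\langle\Phi(1)+\Phi(-1)\rangle.$$

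*Proof.* Put $w_j=\langle s^{2j}\rangle$. By (2), the ratio $w_{j+1}/w_j$ is at most $C$ and tends to $1$. For $\Phi=s^{2k}$, the quotient on the left is the average of $w_{j+k}/w_j$ against the weights $M^jw_j/j!$. As $M\to\infty$, any finite set of indices $j$ carries a vanishing share of the total weight. So the quotient is at most $C^k$ and tends to $1$. For odd powers of $s$ it is zero. The general case follows from (3) by dominated convergence. ∎

We also need two evaluations.

**Proposition 2.2.** *On five vertices,*

$$I:=\Big\langle\prod_{1\le i<j\le5}(e_{ij}-e'_{ij})\Big\rangle=-\frac{96\,(N-2)(N^2-1)}{N^8(N+2)^4}.\tag{6}$$

*On $n$ vertices, the Gram determinant $D=\det(e_{ij})$, where $e_{ii}=1$, satisfies*

$$\langle D^k\rangle=\prod_{j=1}^{n-1}\frac{(\alpha-j/2)_k}{(\alpha)_k}.\tag{7}$$

These are established in §5.2.

**Part 2.** Choose $n\ge2$ with $n-2<N<n-1$. For $k\ge1$, the factor $j=n-1$ in (7) is negative and the others are positive. Hence $\langle e^{tD}\rangle\le1+t\langle D\rangle<0$ for large $t$. Fix such a $t$, and write $tD=P_+-P_-$, where $P_\pm$ have nonnegative coefficients. The numbers $Z_\pm=\langle e^{P_+\pm P_-}\rangle$ satisfy $Z_+>0>Z_-$.

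Take $f=g=s$ and $H=P_++sP_-+Ms^2$. By Lemma 2.1, the left side of (G), divided by $\langle e^{Ms^2}\rangle^2$, tends to

$$\tfrac14(Z_++Z_-)^2-\tfrac14(Z_+-Z_-)^2=Z_+Z_-<0.$$

**Part 1.** Ginibre's theorem covers $N=1,2$. Since (CG) implies (G), part 2 leaves only the integers $N\ge3$.

Suppose that (CG) holds. Apply it with $f=g=s$, and with the list consisting of the ten monomials $s\,e_{ij}$, $1\le i<j\le5$, and $r$ copies of $s^2$. Multiply by $M^r/r!$ and sum over $r$. This gives

$$\Big\langle(s-s')^2\,e^{Ms^2}e^{Ms'^2}\prod_{i<j}(s\,e_{ij}+s'e'_{ij})\Big\rangle\ge0.$$

Divide by $\langle e^{Ms^2}\rangle^2$ and let $M\to\infty$. By Lemma 2.1, $s$ and $s'$ become independent signs. Only the two choices with $s'=-s$ contribute, and the limit is $2I$. This is negative by (6), a contradiction.

**Part 3.** The main tool is the following expansion.

**Proposition 2.3.** *Let $K$ define a connected graph on $n\ge2$ vertices, and let $o$ be a vertex. Put*

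$$S_1=\sum_{i<j}K_{ij}R_{ij}^2,\qquad S_2=\sum_{i<j}K_{ij}(R_{oi}-R_{oj})^2.$$

*For every real $N>0$, as $\beta\to\infty$,*

$$\log Z(\beta K)=\beta\sum_{i<j}K_{ij}-\frac{N-1}2\log\big(\beta^{n-1}T(K)\big)+c_{N,n}+\frac{B_N(K)}\beta+o(\beta^{-1}),\tag{8}$$

*where $c_{N,n}$ is independent of $K$, and*

$$B_N(K)=\frac{N-1}8\,\big(S_1-(N-2)S_2\big).\tag{9}$$

Its proof occupies Section 4 and §5.1.

Let $u,v$ be distinct nonadjacent vertices. Form $K(p,q)$ by multiplying the conductances at $u$ by $p$, and those at $v$ by $q$. For a function $\Phi$ of $(p,q)$, write

$$[\Phi]=\Phi(1,1)+\Phi(2,2)-\Phi(1,2)-\Phi(2,1).$$

It suffices to find a planar $K$ and a $\beta>0$ with

$$\big[\log Z(\beta K(p,q))\big]<0.\tag{10}$$

Indeed, (10) forces $\partial_p\partial_q\log Z<0$ somewhere in $[1,2]^2$. This derivative is a nonnegative combination of left sides of (G), with $f=e_{ui}$ and $g=e_{vj}$. So one of those is negative.

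Next, let $Q$ be any positive definite matrix with off-diagonal entries $-K_{ij}$. Evaluate (4) at

$$x_u=\beta p^2/2,\qquad x_v=\beta q^2/2,\qquad x_i=\beta/2\quad(i\ne u,v).$$

The one-variable factors drop out of the bracket, so (10) says that $[\log F_Q]<0$. Thus $F_Q$ is not MTP$_2$.

Finally, (8) gives

$$[\log Z]=-\frac{N-1}2\,[\log T]+\frac{[B_N]}\beta+o(\beta^{-1}).\tag{11}$$

The graphs of §3.1 and §3.2 make this negative for large $\beta$, which proves part 3.

## 3. Examples

### 3.1. The quadrilateral

Take a cycle of four unit conductances, with $u,v$ opposite. Then $T=2pq(p+q)$, and $[\log T]=\log\frac89<0$. By (11), condition (10) holds for large $\beta$ whenever $0<N<1$.

### 3.2. The subdivided tetrahedron

Take four vertices $a,b,c,d$. Join each of the pairs $ac,ad,bc,bd$ by a path of $m$ edges of conductance $m$. We call these paths the *sides*; each has resistance $1$. Join $a$ to $b$ by a further path having $u$ as an interior vertex, and $c$ to $d$ by one having $v$ as an interior vertex. These two *diagonals* may carry any positive conductances. The graph is planar.

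In $K(p,q)$, the diagonals have total conductances $k_1(p)$ and $k_2(q)$, both strictly increasing. After series reduction we have a complete graph on four vertices, whose tree polynomial is $4(1+k_1)(1+k_2)$. Each series reduction changes $T$ by a factor depending only on the path concerned. Therefore

$$[\log T]=0.$$

By symmetry, a current from $a$ to $b$ does not enter the diagonal $cd$, and vice versa. Hence

$$\rho_1:=R_{ab}=\frac1{1+k_1},\qquad\rho_2:=R_{cd}=\frac1{1+k_2}.$$

The three summands in

$$\delta_a-\delta_c=\tfrac12(\delta_a-\delta_b)-\tfrac12(\delta_c-\delta_d)+\tfrac12(\delta_a+\delta_b-\delta_c-\delta_d)$$

are orthogonal eigenvectors of the reduced Laplacian. It follows that the effective resistance between the ends of any side is

$$r=(1+\rho_1+\rho_2)/4.$$

Choose $o=a$. Consider one of the six paths, with ends $i,j$ and total resistance $\ell$, and put $\kappa=\ell-R_{ij}$. Label its vertices by the fraction $\xi\in[0,1]$ of the resistance traversed from $i$. Then

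$$R_{o\xi}=(1-\xi)R_{oi}+\xi R_{oj}+\kappa\,\xi(1-\xi),\qquad R_{\xi\xi'}=\ell\,|\xi-\xi'|-\kappa\,|\xi-\xi'|^2.\tag{12}$$

To see this, view resistances as variances of increments of the Gaussian free field. Along the path, the field is the linear interpolation of its end values plus an independent Brownian bridge of duration $\ell$.

Formula (12) shows that the contributions of the diagonal $ab$ to $S_1$ and $S_2$ depend only on $p$. Since $R_{oc}=R_{od}$, those of the diagonal $cd$ depend only on $q$. Neither survives in the bracket.

For a side, $\ell=1$ and $\kappa=1-r$. Its contributions to $S_1$ and $S_2$ are respectively

$$(1-\kappa/m)^2\qquad\text{and}\qquad(R_{oi}-R_{oj})^2+\tfrac13(1-m^{-2})\kappa^2.$$

Put $\theta=[\rho_1\rho_2]$. This is positive, because $\rho_1(p)$ and $\rho_2(q)$ are strictly decreasing. We have $[\kappa]=0$, $[\kappa^2]=[r^2]=\theta/8$, and $[(r-\rho_1)^2]=-3\theta/8$. Summing over the four sides,

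$$[S_1]=\frac\theta{2m^2},\qquad [S_2]=\Big(\frac14-\frac34+\frac{1-m^{-2}}6\Big)\theta=-\frac{2m^2+1}{6m^2}\,\theta.$$

Thus

$$[B_N]=\frac{(N-1)\,\theta}{48m^2}\,\Big(3+(N-2)(2m^2+1)\Big).$$

By (11), condition (10) holds for large $\beta$ whenever

$$1<N<2-\frac3{2m^2+1}.$$

These intervals exhaust $(1,2)$. If each diagonal has two edges, the graph has $4m+2$ vertices. For example, ten vertices suffice for $1<N<5/3$.

The same graphs give a counterexample for a standard covariance matrix.

**Corollary 3.1.** *Let $0<N<2$, $N\neq1$, and let $Q$ be the Dirichlet Laplacian of a sufficiently large square box in $\mathbb Z^2$. Then $F_Q$ is not* MTP$_2$.

*Proof.* Let $x_i\to0$ outside a subset $W$ of the box. The factor $Z$ in (4) tends to the corresponding factor for the subgraph induced on $W$, and the strict inequality (10) persists for small positive $x_i$. So it is enough to find one of the above graphs as an induced subgraph, up to a common scaling of conductances.

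For $N<1$, use a unit square. For $N>1$, use the boundary of $[-k,k]^2$ with $k$ large, and take $a,b=(\mp k,0)$ and $c,d=(0,\pm k)$. Join $a$ to $b$ by the horizontal segment. Join $c$ to $d$ by the lattice path with corners $(0,k+2)$, $(k+2,k+2)$, $(k+2,-k-2)$, $(0,-k-2)$. This is the graph of §3.2 with $m=2k$. ∎

## 4. The low temperature expansion

For nonintegral $N$ there is no integral over spheres to which Laplace's method could be applied. We therefore split Proposition 2.3 into two statements.

**Lemma 4.1.** *An expansion of the form* (8) *holds for every real $N>0$, with a coefficient $B_N(K)$ which is a polynomial in $N$.*

**Lemma 4.2.** *For integers $N\ge2$, this coefficient is given by* (9).

Together they prove the proposition. Lemma 4.2 is proved in §5.1, and the rest of this section proves Lemma 4.1.

Take $Q=L$ in (4), and let $\mathbf 1=(1,\dots,1)$. Then

$$F_L(t\mathbf 1)=\Gamma(\alpha)^{-n}\,t^{n(\alpha-1)}\,e^{-2t\sum_{i<j}K_{ij}}\,Z(2tK),\tag{13}$$

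so we need the asymptotics of the left side as $t\to\infty$.

### 4.1. A contour integral

The graph is connected, so there is a $\delta>0$ such that every proper principal submatrix of $L$ has all its eigenvalues at least $3\delta$. By interlacing, the nonzero eigenvalues of $L$ obey the same bound. Fix $A>\|K\|$ with $\|K\|^2/(A-\|K\|)\le\delta$.

Let $\gamma_c$ be the positively oriented boundary of the half-strip $\operatorname{Re}z\le c$, $|\operatorname{Im}z|\le A$. Put $\Delta(\lambda)=\det(L+\Lambda)$. On $\gamma_A^n$ we have $|L_{ii}+\lambda_i|\ge A$, so the second series in (5) converges uniformly. Hankel's formula for $1/\Gamma$, applied to each term, gives

$$F_L(t\mathbf 1)=\frac1{(2\pi \mathrm i)^n}\int_{\gamma_A^n}e^{t\sum\lambda_i}\,\Delta(\lambda)^{-\alpha}\,d\lambda.$$

The branch of $\Delta^{-\alpha}$ will be continued along the deformations below.

Split $\gamma_c^n$ into the cube $X_c$, where all coordinates lie on the vertical side, and the set $Y_c$, where at least one lies on a horizontal side.

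We claim that $|\Delta|$ is bounded away from zero on $Y_c$, uniformly for $-\delta\le c\le A$. Given $\lambda\in Y_c$, consider the block of $L+\Lambda$ indexed by those $i$ with $|\operatorname{Im}\lambda_i|=A$. Its singular values are at least $A-\|K\|$. Its Schur complement, if nonempty, has Hermitian part at least $3\delta+c-\delta\ge\delta$. This proves the claim.

Translate $Y_A$ to $Y_{-\delta}$ in the direction $-\mathbf 1$. The integrand is a closed form with exponential decay. By Stokes' theorem, the integral over $Y_A$ equals that over $Y_{-\delta}$ plus that over the chain swept out by the boundary of $X_c$. The integral over $Y_{-\delta}$ is $O(e^{-n\delta t})$.

On $X_A$ and on the swept chain, write $\lambda=z\mathbf 1+\mathrm iy$, with $y$ real and $\sum y_i=0$. Here $y$ ranges over a compact neighbourhood $U$ of $0$ in that hyperplane. We obtain

$$F_L(t\mathbf 1)=C_n\int_U dy\ \frac1{2\pi \mathrm i}\int_{\Gamma_y}e^{ntz}\,\Delta(z\mathbf 1+\mathrm iy)^{-\alpha}\,dz+O(e^{-n\delta t}),\tag{14}$$

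where $C_n>0$ depends only on $n$. The path $\Gamma_y$ consists of the bottom, right and top sides of the rectangle

$$-\delta\le\operatorname{Re}z\le A,\qquad -A-\min y_i\le\operatorname{Im}z\le A-\max y_i.$$

### 4.2. Localization

The zeros of $z\mapsto\Delta(z\mathbf 1+\mathrm iy)$ are the negatives of the eigenvalues of $L+\mathrm i\operatorname{diag}(y)$. An eigenvalue with unit eigenvector $w$ has real part $w^*Lw\ge0$. Equality forces $w$ to be constant, and then $y=0$.

Fix a small $\eta>0$. By compactness, for $|y|\ge\eta$ we can move the right side of $\Gamma_y$ to $\operatorname{Re}z=-\varepsilon$, for a fixed $\varepsilon>0$. These values of $y$ make an exponentially small contribution to (14).

For $|y|\le\eta$ there is one simple eigenvalue $\mu(y)$ near zero, and the others have real part greater than $2\delta$. The function $\mu$ is analytic, and second order perturbation theory gives

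$$n\mu(y)=y^{\mathsf T}L^{-1}y+O(|y|^3),$$

where $L$ is inverted on $\mathbf 1^\perp$.

Put $\zeta=z+\mu(y)$ and write $\Delta=\zeta\,h(\zeta,y)$. Then $h$ is analytic and nonzero for $z$ in the rectangle, and $h(0,0)=nT(K)$ by the matrix-tree theorem. By Watson's lemma for loop integrals [14, Ch. 4], the inner integral in (14), including its factor $1/2\pi\mathrm i$, equals

$$e^{-nt\mu(y)}\,\frac{(nt)^{\alpha-1}}{\Gamma(\alpha)}\,h(0,y)^{-\alpha}\Big(1-\frac{\alpha(\alpha-1)}{nt}\,\frac{\partial_\zeta h}h(0,y)+O(t^{-2})\Big),$$

uniformly in $y$.

Since $\operatorname{Re}\mu(y)$ is at least a positive multiple of $|y|^2$, Laplace's method applies to the remaining integral. Replace $y$ by $y/\sqrt t$ and expand. The leading Gaussian integral is $\pi^{(n-1)/2}(nT(K))^{1/2}$, and the terms of relative order $t^{-1/2}$ are odd in $y$. Hence

$$F_L(t\mathbf 1)=C_{N,n}\,t^{\alpha-1-(n-1)/2}\,T(K)^{1/2-\alpha}\Big(1+\frac{b(\alpha)}t+o(t^{-1})\Big),$$

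with $C_{N,n}>0$ independent of $K$.

The parameter $\alpha$ enters $b$ only through $\alpha(\alpha-1)$, and linearly through the Taylor coefficients of order at most two of $(h(0,y)/h(0,0))^{-\alpha}$. So $b$ is a polynomial of degree at most two. Comparison with (13), with $\beta=2t$, proves Lemma 4.1. ∎

## 5. The Wick calculations

### 5.1. Proof of Lemma 4.2

Let $N\ge2$ be an integer, and put $\nu=N-1$. By rotation invariance we may fix $\sigma_o$ at the north pole. The integrand of $Z(\beta K)$ then has a unique, nondegenerate maximum, where all the spins coincide. Near it, write $\sigma_i=(\pi_i,\sqrt{1-|\pi_i|^2})$ with $\pi_i\in\mathbb R^\nu$. We have

$$1-e_{ij}=\tfrac12|\pi_i-\pi_j|^2+\tfrac18\big(|\pi_i|^2-|\pi_j|^2\big)^2+O(|\pi|^6),$$

and the surface measure is $(1+\frac12|\pi_i|^2+O(|\pi_i|^4))\,d\pi_i$. Laplace's method gives

$$B_N=\mathbb E\Big(\frac12\sum_i|\pi_i|^2-\frac18\sum_{i<j}K_{ij}\big(|\pi_i|^2-|\pi_j|^2\big)^2\Big).$$

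Here the $\nu$ components of $\pi$ are independent Gaussian free fields vanishing at $o$. With $r_i=R_{oi}$, their covariance is $G_{ij}=\frac12(r_i+r_j-R_{ij})$.

Write $|\pi_i|^2-|\pi_j|^2=(\pi_i-\pi_j)\cdot(\pi_i+\pi_j)$. In each component, the two factors have variances $R_{ij}$ and $2r_i+2r_j-R_{ij}$, and covariance $r_i-r_j$. The three Wick pairings give

$$\mathbb E\big(|\pi_i|^2-|\pi_j|^2\big)^2=\nu(\nu+1)(r_i-r_j)^2+\nu R_{ij}(2r_i+2r_j-R_{ij}).$$

Consequently

$$B_N=\frac\nu4\sum_i r_i\Big(2-\sum_jK_{ij}R_{ij}\Big)-\frac{\nu(\nu+1)}8S_2+\frac\nu8S_1.$$

For $i\ne o$ we have $\sum_jK_{ij}(G_{ii}-G_{ij})=1$, which can be rewritten as

$$2-\sum_jK_{ij}R_{ij}=\sum_jK_{ij}(r_i-r_j).$$

Multiply by $r_i$ and sum over $i$, remembering that $r_o=0$. The right side becomes $S_2$. Therefore $B_N=\frac\nu8\big(S_1-(\nu-1)S_2\big)$, which is (9). ∎

As a check, a single edge of conductance one gives $B_N=(N-1)(3-N)/8$. This is the first correction in the asymptotic series of the Bessel function $I_{N/2-1}$.

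### 5.2. Proof of Proposition 2.2

Both identities are rational in $N$, so we may assume that $N$ is a large integer.

For (7), apply the Gram–Schmidt process to $\sigma_1,\dots,\sigma_n$. The squared distance from $\sigma_{j+1}$ to the span of the earlier vectors has the beta distribution with parameters $(\alpha-j/2,\ j/2)$, independently of those vectors. The determinant $D$ is the product of these squared distances, and (7) follows.

For (6), expand the product:

$$I=\sum_S(-1)^{|S|}\langle S\rangle\langle S^c\rangle.$$

Here $S$ runs over the $64$ edge sets of the complete graph $K_5$ in which all degrees are even, and $S^c$ is the complement. The means are found by integrating out one spin at a time, using

$$\int e_{xa}e_{xb}\,d\sigma_x=\frac{e_{ab}}N,\qquad\int e_{xa}e_{xb}e_{xc}e_{xd}\,d\sigma_x=\frac{e_{ab}e_{cd}+e_{ac}e_{bd}+e_{ad}e_{bc}}{N(N+2)}.$$

In particular, integrating out $\sigma_5$ and then $\sigma_4$ gives

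$$\langle K_5\rangle=\frac{3\,\langle e_{12}^3e_{13}e_{23}+2e_{12}^2e_{13}^2e_{23}^2\rangle}{N^2(N+2)^2}
=\frac3{N^2(N+2)^2}\Big(\frac3{N^2(N+2)}+\frac{2(N+8)}{N^2(N+2)^2}\Big).$$

The terms with $|S|\le5$ are as follows.

| $S$ | number | $\langle S\rangle$ | $\langle S^c\rangle$ |
|---|---|---|---|
| empty | $1$ | $1$ | $3(5N+22)N^{-4}(N+2)^{-4}$ |
| triangle | $10$ | $N^{-2}$ | $3N^{-4}(N+2)^{-1}$ |
| quadrilateral | $15$ | $N^{-3}$ | $N^{-4}$ |
| pentagon | $12$ | $N^{-4}$ | $N^{-4}$ |

The first three rows occur a second time, with $S$ and $S^c$ exchanged. Hence

$$I=\frac{6\,\big(N^4(5N+22)-10N^2(N+2)^3+(5N-2)(N+2)^4\big)}{N^8(N+2)^4}.$$

The polynomial in parentheses is $-16(N-2)(N^2-1)$, which gives (6). ∎

## 6. A note on terminology and history

The inequalities (G) and (CG) are called GKS 2 and CGKS 2 in [1]. Binder and Rychkov [3] give a general account of $O(N)$ symmetry for nonintegral $N$; formula (1) is all that we need. In statistical mechanics, MTP$_2$ is called the FKG lattice condition. The density $(\det Q)^\alpha F_Q$ is also that of a permanental vector, and of the occupation field of a Markov loop soup of intensity $\alpha$ in the normalization of Le Jan [13]. Corollary 3.1 therefore says that the occupation field in a large box violates the lattice condition at each intensity in $(0,1)$ other than $\frac12$.

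Several ingredients above are old. The failure of Ginibre's many-sign inequality is Sylvester's result [18], and we claim no novelty for (6). What part 1 adds is the reduction from many minus signs to two. Formula (7) goes back to Wilks [19]. Using determinant moments to exclude nonintegral parameters is the idea of Shanbhag's proof [16] of Gindikin's theorem on Wishart distributions.

The expansion in §5.1 is the usual one for the nonlinear sigma model, where the factor $N-2$ is familiar from the renormalization of the coupling [4]. Giuliani and Ott [7] give a rigorous treatment of the low temperature expansion for integer $N$. The Kirchhoff power $T(K)^{-(N-1)/2}$ appears in the large power asymptotics of [1], where Rayleigh's monotonicity law is used to show that this leading term has the sign required by (G). The counterexample of §3.2 is placed where Rayleigh's inequality is an equality, so that the next term decides the sign.
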